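\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\overline{H}}
\DeclareMathOperator{\lk}{Lk}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\vcd}{vcd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\title[Rational dimension of Coxeter and cubulated groups]
{The rational dimension of Coxeter groups and of cubulated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20F55, 20J05 (primary), 20F67, 13F55 (secondary)}

\begin{document}

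\begin{abstract}
We bound the integral cohomological dimension of Coxeter groups, and of
certain cubulated groups, in terms of their rational cohomological dimension.
In particular, a geodesically complete Davis complex has dimension less than
twice the rational dimension of its Coxeter group.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a finitely generated Coxeter group with nerve $L$ and Davis complex
$\Sigma$. Write $\vcd W$ for its virtual cohomological dimension and
$\vcd_F W$ for the same invariant over a field $F$, so that
\[
\vcd_F W \le \vcd W \le \dim \Sigma = \dim L + 1\ .
\]
Both virtual dimensions are top degrees of cohomology with group ring
coefficients. For a right angled Artin group the formula of Jensen and Meier
\cite{JeMe05} puts a free abelian summand in the top degree, and the
coefficients make no difference. For a Coxeter group the top degree can be
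pure torsion. Bestvina and Mess \cite{BeMe91} used this to obtain
$\vcd_\Q W = 2$ and $\vcd W = 3$, and the question of how far apart the two
dimensions can be has been asked since, both for groups and for their
boundaries. (See \cite{Be93}, \cite{DiLe98}, \cite{Dr99} and \cite{Kap}.)
Topology alone imposes no limit: answering a question of Bestvina,
Dranishnikov \cite{Dr07} built Markov compacta of rational dimension one and
arbitrarily large covering dimension. The work just cited produces examples
with a gap. In this paper we prove upper bounds for the gap.

\begin{defn}
A \emph{core} of a $d$-dimensional polyhedral complex is a non-empty union $Z$
of closed $d$-cells such that every $(d-1)$-cell of $Z$ lies in at least two
$d$-cells of $Z$. We count the empty set as a cell of dimension $-1$, so a
core of a $0$-dimensional complex is a set of two or more vertices.

The \emph{local rank} of a cube complex is the largest $\nu$ such that some
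vertex link contains a join of $\nu$ zero-spheres as a full subcomplex. Thus
$\nu \le 1$ says that the links have no induced squares.
\end{defn}

A complex of positive dimension has a core in each of two standard situations
(Lemma~\ref{lem:cores}): when it has no free faces, which for a CAT(0) complex
is the same as being geodesically complete, and when its compactly supported
cohomology is non-zero in the top dimension. In particular $\Sigma$ has a core
whenever $\vcd W = \dim \Sigma \ge 1$.

\begin{main}
Let $F$ be any field.
\begin{enumerate}
\item If the Davis complex $\Sigma$ of a Coxeter group $W$ has a core, then
\[
\vcd W \le \dim \Sigma \le 2 \vcd_F W - 1\ .
\]
\item Let an infinite group $G$ act properly and cocompactly on an
$n$-dimensional CAT(0) cube complex $X$ that has a core. If the links of $X$
have no induced squares, then
\[
\vcd G \le n < \vcd_F G + \log_2 \log_2 (2n) + 5\ .
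\]
If instead the action is virtually special and $X$ has local rank $\nu$, then
\[
\vcd G \le n < \vcd_F G + 4 \nu \log_2 (2n)\ .
\]
\item Every Coxeter group $W$ with $m$ Coxeter generators satisfies
\[
\vcd W \le (\vcd_F W + 1)^2 \ln (m+1)\ .
\]
\end{enumerate}
\end{main}

\begin{exmp}
Let $W$ be right angled, with nerve a flag triangulation of $\R P^2$. The nerve
is its own core and $\dim \Sigma = 3$. Deleting a non-empty simplex from
$\R P^2$ leaves the homotopy type of a circle. By Theorem~\ref{thm:davis}
below, $H^*(W, \Z W)$ is therefore free abelian of infinite rank in degree $2$
and is $\Z/2$ in degree $3$. So $\vcd_\Q W = 2$, and both inequalities in part
(1) are equalities.

The group $W^k$ has integral dimension $3k$ and rational dimension $2k$, and
its Davis complex has local rank at least $k$. Part (2) shows that a gap
proportional to the dimension is impossible, for complexes with a core, once
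the local rank is bounded. For instance it applies to the high dimensional
hyperbolic Coxeter groups of Januszkiewicz and \'Swi\k{a}tkowski \cite{JaSw03},
whose nerves are pseudomanifolds without induced squares.
\end{exmp}

The Main Theorem falls short of a full answer to the question above. We do not
decide whether $\vcd W$ is bounded by a function of $\vcd_\Q W$ alone for all
Coxeter groups. What it gives is that an unbounded family would need Davis
complexes without cores, and numbers of generators at least exponential in
$\vcd W$.

The proof passes through commutative algebra. Constantinescu, Kahle and Varbaro
\cite{CoKaVa} identified the virtual cohomological dimension of $W$ with the
regularity of the Stanley--Reisner ring of $L$. Small regularity is not
inherited by subcomplexes, so it says nothing directly about a core. However,
it forces the ring to be generated in low degrees over a system of parameters,
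and this property does pass to quotients. The result is a set of inequalities
for the face numbers of any subcomplex, and face numbers do not depend on the
field. For $L$ itself inequalities of this kind are due to Kalai
\cite{Ka84, Ka02}. To go beyond Coxeter groups we attach to a special cube
complex a module that plays the part of the Stanley--Reisner ring. It is a
squarefree module in the sense of Yanagawa \cite{Ya00}, and it satisfies a
version of Hochster's formula.

The last section ends with consequences for boundaries of groups and for free
resolutions of monomial ideals.

\section{Background and Definitions}

Suppose a group $\Gamma$ acts freely and cocompactly on a contractible complex
$X$, and let $R$ be $\Z$ or a field. Then
$H^*(\Gamma, R\Gamma) \cong H^*_c(X;R)$, and $\cd_R \Gamma$ is the largest
degree in which this is non-zero \cite[VIII.6.7, VIII.7.5]{Br82}. Nothing below
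is changed by extending the field $F$, so \emph{we assume from now on that $F$
is infinite}.

\begin{lem}\label{lem:cores}
Let $X$ be a locally finite polyhedral complex of dimension $n \ge 1$. If $X$
has no free faces, or if $H^n_c(X;\Z) \ne 0$, then $X$ has a core. If $Z$ is a
core of $X$ and $q$ is a cell of $Z$ of dimension less than $n$, then the link
of $q$ in $Z$ is a core of the link of $q$ in $X$.
\end{lem}

\begin{proof}
If there are no free faces, take the union of all the $n$-cells. If
$H^n_c(X;\Z) \neq 0$, this group has a non-zero homomorphism to $\Q/\Z$. Such a
homomorphism is a possibly infinite cellular $n$-cycle with coefficients in
$\Q/\Z$. Since incidence numbers are $\pm 1$, its support is a core. For the
last statement, an $(n-1)$-cell of $Z$ containing $q$ lies in two $n$-cells of
$Z$, and both contain $q$.
\end{proof}

For the equivalence between geodesic completeness and the absence of free faces
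see \cite[II.5.10]{BrHa99}.

Let $(W,V)$ be a Coxeter system. Its nerve $L$ has vertex set $V$ and is the
link of every vertex of $\Sigma$. For $A \subset V$ let $L_A$ be the full
subcomplex on $A$, which is the nerve of the special subgroup $W_A$. For
$w \in W$ let $\sigma(w)$ be the simplex of $L$ consisting of the generators
that shorten $w$; in particular $\sigma(1) = \emptyset$.

\begin{thm}[Davis \cite{Da98}]\label{thm:davis}
For $R = \Z$ or a field,
\[
H^*(W, RW) \cong H^*_c(\Sigma; R) \cong
\bigoplus_{w \in W} \rH^{*-1}\left(L_{V - \sigma(w)}; R\right)\ .
\]
\end{thm}

\noindent (The statement for fields follows from the integral one by universal
coefficients. As usual $\rH^{-1}(\emptyset;R) = R$.)

\begin{defn}
The \emph{Leray number} of a finite simplicial complex $L$ over $F$ is
\[
\ell_F(L) = \max\{ i ~|~ \rH^{i-1}(L_A; F) \ne 0 \mbox{ for some set of
vertices } A \}\ .
\]
\end{defn}

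A minimal non-face with $h$ vertices spans a full $(h-2)$-sphere. Hence minimal
non-faces have at most $\ell_F(L) + 1$ vertices, and $\ell_F(L) \ge 1$ unless
$L$ is a simplex. The next statement is in \cite{CoKaVa}; we include the short
argument.

\begin{cor}\label{cor:leray}
We have $\vcd_F W = \ell_F(L)$ and $\vcd W = \max_p \ell_{\F_p}(L)$, where $p$
runs over the primes.
\end{cor}

\begin{proof}
Theorem~\ref{thm:davis} gives $\vcd_F W \le \ell_F(L)$. If
$\rH^{i-1}(L_A;F) \ne 0$, the summand $w = 1$ in the formula for $W_A$ shows
$i \le \vcd_F W_A \le \vcd_F W$. Finally, a non-zero integral cohomology group
of a finite complex gives non-zero cohomology in the same degree over some
$\F_p$, while $\vcd_{\F_p} W \le \vcd W$.
\end{proof}

Let $S = F[x_1, \ldots, x_m]$. The \emph{regularity} of a finitely generated
graded $S$-module $M$ is
\[
\reg M = \max\{ j - i ~|~ \Tor_i^S(M,F)_j \ne 0\}\ .
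\]
If $L$ has $m$ vertices, its Stanley--Reisner ring $F[L]$ is the quotient of $S$
by the monomials whose supports are not simplices. Hochster's two formulas
(see \cite{MiSt05} or \cite[Section~2]{CoKaVa}) give
\[
\reg F[L] = \ell_F(L) =
\max\{ i ~|~ \rH^{i-1}(\lk(\sigma);F) \ne 0 \mbox{ for some } \sigma \in L\}\ .
\]
Here is the only property of regularity that parts (1) and (2) require.

\begin{lem}\label{lem:generation}
Let $1 \le n \le m$, and let $M$ be a finitely generated graded $S$-module that
is annihilated by every product of $n+1$ distinct variables. Then $S$ contains
a polynomial subring $P = F[\theta_1, \ldots, \theta_n]$, with the $\theta_i$
linear, over which $M$ and all of its graded quotients are generated in degrees
at most $\reg M$.
\end{lem}

\begin{proof}
Choose the $\theta_i$ so that every $n \times n$ minor of their coefficient
matrix is non-zero. The support of $M$ lies in the union of the $n$-dimensional
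coordinate subspaces, and on this union the $\theta_i$ vanish together only at
the origin. So $M/(\theta_1, \ldots, \theta_n)M$ is finite dimensional, and $M$
is finitely generated over $P$. Regularity can be computed from local
cohomology, and consequently $M$ has the same regularity over $P$ as over $S$
\cite[Chapter~4]{Ei05}. The degrees of the minimal generators of a module are
at most its regularity, and generators of $M$ map to generators of any
quotient.
\end{proof}

We turn to cube complexes. Let $Y$ be a compact non-positively curved cube
complex whose hyperplanes $H_1, \ldots, H_m$ are embedded and two-sided, and
fix a co-orientation of each. A $j$-cube $c$ crosses exactly $j$ distinct
hyperplanes. Call the set of their indices the \emph{label} of $c$. For each
$i$ in the label, $c$ has a front face $c_i^+$ and a back face $c_i^-$ parallel
to $H_i$. For $A \subset \{1, \ldots, m\}$ let $Y_A$ be the union of the cubes
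whose label is contained in $A$.

\begin{defn}
Let $C_A$ be the space of $F$-valued functions on the cubes with label exactly
$A$. For $i \notin A$ define $\delta_i : C_A \to C_{A \cup \{i\}}$ by
\[
(\delta_i f)(c) = f(c_i^+) - f(c_i^-)\ .
\]
The \emph{cube module} of $Y$ is
\[
M(Y) = \bigoplus_{a \in \mathbb{N}^m} M_a\ , \qquad M_a = C_{\supp a}\ ,
\]
where $x_i : M_a \to M_{a + e_i}$ is the identity if $a_i > 0$ and is $\delta_i$
if $a_i = 0$. The summand $M_a$ has degree $a_1 + \cdots + a_m$.
\end{defn}

Taking faces in two different directions can be done in either order, so the
$\delta_i$ commute and $M(Y)$ is an $S$-module. It is generated by the finitely
many summands with all $a_i \le 1$. If $\dim Y = n$ then $C_A = 0$ for
$|A| > n$, so $M(Y)$ is annihilated by every product of $n+1$ distinct
variables. For a subcomplex $T \subset Y$ we define $M(T)$ in the same way,
with the same labels, and restriction of functions makes $M(T)$ a quotient of
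$M(Y)$. If $T$ has $f_j$ cubes of dimension $j$, then for $s \ge 1$
\begin{equation}\label{eq:hilbert}
\dim_F M(T)_s = \sum_{j=1}^s \binom{s-1}{j-1} f_j\ ,
\end{equation}
because $\binom{s-1}{j-1}$ monomials of degree $s$ have a given support of size
$j$.

\begin{lem}\label{lem:hochster}
The group $\Tor_i^S(M(Y),F)$ vanishes in every multidegree $a$ that has an
entry greater than $1$. If $a$ is the indicator vector of $A$, then
\[
\Tor_i^S(M(Y),F)_a \cong H^{|A| - i}(Y_A; F)\ .
\]
Hence if $Y$ is connected, $\reg M(Y) \le \cd_F \pi_1(Y)$.
\end{lem}

\begin{proof}
In multidegree $a$ the Koszul complex is
$\bigoplus_{B \subset \supp a} M_{a - e_B}$, where $e_B = \sum_{i \in B} e_i$
and the summand for $B$ has homological degree $|B|$. If $a_i \ge 2$, then
$x_i$ maps the summands with $i \in B$ isomorphically onto those with
$i \notin B$. The complex is then the mapping cone of an isomorphism, so it is
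exact.

If $a = e_A$, put $D = A - B$. The complex becomes
$\bigoplus_{D \subset A} C_D$, and its differential on $C_D$ is
$\sum_{i \in B} (-1)^{|\{b \in B \,:\, b < i\}|} \delta_i$. Orient each cube
using the co-orientations and the order of the indices. The cellular cochain
complex of $Y_A$ is then $\bigoplus_{D \subset A} C_D$ as well, with coboundary
$\sum_{i \in B} (-1)^{|\{d \in D \,:\, d < i\}|} \delta_i$. The two signs
differ by $\epsilon_i = (-1)^{|\{b \in A \,:\, b < i\}|}$. Multiplying $C_D$ by
$\prod_{i \in D} \epsilon_i$ identifies the two complexes, and homological
degree $i$ corresponds to cochain degree $|A| - i$.

So $\reg M(Y)$ is the largest degree in which some $Y_A$ has cohomology. Each
vertex link of $Y_A$ is a full subcomplex of the corresponding link of $Y$.
Therefore the components of $Y_A$ are locally convex, and so they are
aspherical and $\pi_1$-injective \cite[II.4.14]{BrHa99}. Their cohomology
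vanishes above $\cd_F \pi_1(Y)$.
\end{proof}

\begin{exmp}
Let $Y$ be the standard union of tori for a right angled Artin group with flag
complex $L$. Opposite faces of each cube coincide, so all the $\delta_i$ are
zero. The module $M(Y)$ is a direct sum with one summand for each simplex
$\sigma$ of $L$, namely a polynomial ring on the vertices of $\sigma$ generated
in degree $\dim \sigma + 1$. Its regularity is $\dim L + 1 = \dim Y$ over every
field.
\end{exmp}

If $G$ acts virtually specially on a CAT(0) cube complex $X$, then $G$ has a
torsion-free subgroup $\Gamma$ of finite index such that the hyperplanes of
$\Gamma \backslash X$ are embedded and two-sided \cite{HaWi08}. This is all we
use of specialness. It holds for a right angled Coxeter group acting on its
Davis complex, with $\Gamma$ the commutator subgroup. It also holds
automatically when there are no squares.

\begin{thm}[Gromov \cite{Gr87}, Agol \cite{Ag13}]\label{thm:agol}
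Let $G$ act properly and cocompactly on a CAT(0) cube complex whose links have
no induced squares. Then $G$ is hyperbolic and the action is virtually special.
\end{thm}

\section{Proof of the Main Theorem}

For parts (1) and (2) we compare two counts. Small regularity forces every
subcomplex to be sparse, whereas a core cannot be too sparse. In the simplicial
case the comparison takes place in codimension one.

\begin{lem}\label{lem:ridges}
Let $L$ be a finite simplicial complex of dimension $n-1 \ge 1$ and let
$r = \ell_F(L)$. Let $Z$ be a union of $e \ge 1$ simplices of dimension $n-1$,
and suppose $Z$ has $f$ simplices of dimension $n-2$. Then
\[
f \ge (n-r)e + r\ .
\]
\end{lem}

\begin{proof}
The ring $F[Z]$ is a quotient of $F[L]$. By Lemma~\ref{lem:generation} it is
generated over $P = F[\theta_1, \ldots, \theta_n]$ by its monomials of degree
at most $r$. Counting monomials by their supports gives
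\[
\dim_F F[Z]_s = e \binom{s-1}{n-1} + f \binom{s-1}{n-2} + O(s^{n-3})\ ,
\]
so $F[Z]$ has rank $e$ as a $P$-module. The element $1$ is not $P$-torsion,
since otherwise the rank would be zero. We can therefore choose $e$ of the
generating monomials that are linearly independent over $P$, with $1$ among
them. Let their degrees be $d_1 = 0$ and $d_2, \ldots, d_e \le r$. They span a
free submodule, whose dimension in large degree $s$ is
\[
\sum_{i=1}^e \binom{s - d_i + n - 1}{n-1}
= e \binom{s-1}{n-1} + \left( \sum_{i=1}^e (n - d_i) \right) \binom{s-1}{n-2}
+ O(s^{n-3})\ .
\]
This is at most $\dim_F F[Z]_s$. The first terms agree, so
$f \ge \sum (n - d_i) \ge n + (e-1)(n-r)$.
\end{proof}

\begin{cor}\label{cor:simplicial}
If a finite simplicial complex $L$ has a core, then
$\dim L + 1 \le 2 \ell_F(L) - 1$.
\end{cor}

\begin{proof}
Put $n = \dim L + 1$ and $r = \ell_F(L)$. A core has at least two top
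dimensional simplices, so $L$ is not a simplex and $r \ge 1$. This settles the
case $n = 1$. If $n \ge 2$, apply Lemma~\ref{lem:ridges} to a core. Each of its
$e$ top simplices has $n$ faces of codimension one, and each such face is
shared, so $f \le ne/2$. Thus $(n-r)e < ne/2$, that is, $n < 2r$.
\end{proof}

For cube complexes the count is made in dimensions $r$ and $r+1$.

\begin{lem}\label{lem:sparse}
Let $\Gamma \ne 1$ act freely and cocompactly on an $n$-dimensional CAT(0) cube
complex $X$, with the hyperplanes of $Y = \Gamma \backslash X$ embedded and
two-sided. Let $r = \cd_F \Gamma$. Then every non-empty $\Gamma$-invariant
subcomplex $Z \subset X$ contains a cube of some dimension $j \le r$ that lies
in fewer than $4n^2$ of the $(j+1)$-cubes of $Z$.
\end{lem}

\begin{proof}
The group $\Gamma$ is torsion-free and infinite, so $1 \le r \le n$. If $r = n$
any maximal cube of $Z$ will do. So assume $r < n$, and suppose there is no
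such cube. Let $T = \Gamma \backslash Z$ have $f_j$ cubes of dimension $j$.
Count the $\Gamma$-orbits of pairs consisting of a $(j+1)$-cube of $Z$ and one
of its $j$-dimensional faces. For $0 \le j \le r$ this gives
$2(j+1) f_{j+1} \ge 4n^2 f_j$, and as $j + 1 \le n$ we get
\[
f_{j+1} \ge 2n f_j > 0 \qquad (0 \le j \le r)\ .
\]
By (\ref{eq:hilbert}) and the binomial theorem,
\[
\dim_F M(T)_r \le f_r \sum_{j=1}^r \binom{r-1}{j-1} (2n)^{j-r}
= f_r \left( 1 + \frac{1}{2n} \right)^{r-1} < 2 f_r\ ,
\]
and so
\[
\dim_F M(T)_{r+1} \ge f_{r+1} \ge 2n f_r > n \dim_F M(T)_r\ .
\]
On the other hand $\reg M(Y) \le r$ by Lemma~\ref{lem:hochster}. By
Lemma~\ref{lem:generation} the quotient $M(T)$ is generated in degrees at most
$r$ over a polynomial ring in $n$ linear forms $\theta_i$. Hence
$M(T)_{r+1} = \sum_i \theta_i M(T)_r$, which has dimension at most
$n \dim_F M(T)_r$. This is a contradiction.
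\end{proof}

Next we need to know that cores are large. The first estimate below uses a
known bound on maximal cliques \cite{BaYu89, FaHuTu93}. The second follows the
argument given for cycles in \cite[Section~4]{CoKaVa}.

\begin{lem}\label{lem:large}
Let $K$ be a finite flag complex of dimension $d$, with a core $Z$ that has $v$
vertices.
\begin{enumerate}
\item[(a)] If no full subcomplex of $K$ is a join of $\nu + 1$ zero-spheres,
then $v^{2\nu} \ge 2^{d+1}$.
\item[(b)] If $K$ has no induced squares and $d \ge 3$, then $v > 2^{2^{d-3}}$.
\end{enumerate}
\end{lem}

\begin{proof}
Both parts use the following remark. If $\rho \cup \{u\}$ and $\rho \cup \{w\}$
are distinct $d$-simplices, then $u$ and $w$ are not adjacent, since $K$ is
flag and has dimension $d$.

(a) First, $Z$ has at least $2^{d+1}$ top simplices. This is clear for $d = 0$.
For $d > 0$ choose $u$ and $w$ in $Z$ as in the remark. No simplex contains
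both, and their links in $Z$ are cores of flag complexes of dimension $d-1$, so
the claim follows by induction.

These top simplices are maximal cliques of the graph induced on the vertices of
$Z$. It remains to show that a graph with at most $v$ vertices, where
$v \ge 2$, and with no induced join of $\nu + 1$ non-adjacent pairs, has at
most $v^{2\nu}$ maximal cliques. If $\nu = 0$ the graph is complete. If
$\nu > 0$, add the vertices one at a time, starting from the empty graph with
its one maximal clique. When $u$ is added, each new maximal clique has the form
$\kappa \cup \{u\}$, where $\kappa$ is maximal among the earlier neighbors of
$u$. Either $\kappa$ was a maximal clique before, and the new clique replaces
it, or $\kappa$ extends by an earlier vertex $w$ not adjacent to $u$. In the
second case $\kappa$ is a maximal clique among the earlier common neighbors of
$u$ and $w$. These span a graph with no induced join of $\nu$ non-adjacent
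pairs. By induction the total is at most
$1 + \binom{v}{2} v^{2\nu - 2} \le v^{2\nu}$.

(b) Let $v_d$ and $s_d$ be the least possible numbers of vertices and of top
simplices in a core of a $d$-dimensional flag complex without induced squares.
Thus $v_0 = s_0 = 2$. Let $d \ge 1$ and fix a vertex $u$ of $Z$. Its link in
$Z$ has at least $v_{d-1}$ vertices and at least $s_{d-1}$ top simplices. For
each such top simplex $\rho$ choose $w(\rho) \ne u$ with
$\rho \cup \{w(\rho)\}$ in $Z$. By the remark, $w(\rho)$ is not adjacent to
$u$. As there are no induced squares, the common neighbors of $u$ and $w(\rho)$
span a simplex. This simplex contains $\rho$ and lies in the link of $u$, so it
equals $\rho$. Hence $\rho \mapsto w(\rho)$ is injective. Together with a count
of incidences between vertices and top simplices, this gives
\[
v_d \ge 1 + v_{d-1} + s_{d-1} \qquad \mbox{and} \qquad
(d+1) s_d \ge v_d s_{d-1}\ .
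\]
So $v_1, s_1 \ge 5$, $v_2 \ge 11$ and $s_2 \ge 19$. Put $a_d = s_d/(d+3)$. From
$s_d > s_{d-1}^2/(d+1)$ and $(d+2)^2 > (d+1)(d+3)$ we get $a_d > a_{d-1}^2$.
Since $a_2 > 2$, it follows that $s_d > 2^{2^{d-2}}$ for $d \ge 2$. Finally
$v_d > s_{d-1}$.
\end{proof}

Part (3) makes no assumption about cores, and its proof is different. We count
maximal simplices over one field and use the count over another. The induction
in the first half of the next lemma is of the type used in \cite{DaHuSc13}.

\begin{lem}\label{lem:facets}
Let $L$ be a simplicial complex with at most $m$ vertices, and let $k$ be any
field. Then
\[
\ell_k(L) \le (\ell_F(L) + 1)^2 \ln (m+1)\ .
\]
\end{lem}

\begin{proof}
Let $\mu(L)$ be the number of maximal simplices. We first show that if all
minimal non-faces of $L$ have at most $h$ vertices, then
\begin{equation}\label{eq:log}
\ell_k(L) \le h \ln \mu(L)\ .
\end{equation}
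We induct on the number of vertices. If $L$ is a simplex both sides are zero.
Otherwise choose a minimal non-face. Every maximal simplex misses one of its
vertices, so some vertex $u$ is missed by at least $\mu(L)/h$ maximal
simplices. Thus $\mu(\lk(u)) \le (1 - 1/h)\mu(L)$, while
$\mu(L - u) \le \mu(L)$, where $L - u$ is the full subcomplex on the other
vertices. The minimal non-faces of these two complexes again have at most $h$
vertices. The Mayer--Vietoris sequence for the star of $u$, applied in each
full subcomplex, gives
\[
\ell_k(L) \le \max\{ \ell_k(L - u),\ \ell_k(\lk(u)) + 1 \}\ .
\]
Since $h \ln(1 - 1/h) \le -1$, inequality (\ref{eq:log}) follows.

Now let $r = \ell_F(L)$, so that we may take $h = r+1$. It suffices to show
that $\mu(L) \le (m+1)^{r+1}$, and we may assume that $L$ is not a simplex. Let
$I \subset S$ be the Alexander dual ideal. It has one minimal generator
$\prod_{i \notin \tau} x_i$ for each maximal simplex $\tau$. By Terai's theorem
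$\pd S/I = \reg F[L] + 1 = r+1$ \cite[Theorem~5.59]{MiSt05}. By the
Auslander--Buchsbaum formula $S/I$ has depth $m - r - 1$. Factoring out a
regular sequence of $m-r-1$ linear forms preserves the minimal free resolution.
So we obtain an ideal in a polynomial ring in $r+1$ variables with $\mu(L)$
minimal generators, all of degree at most $m$. These generators are linearly
independent, and hence $\mu(L) \le (m+1)^{r+1}$.
\end{proof}

It remains to put the pieces together.

\begin{thm}
Let $F$ be any field.
\begin{enumerate}
\item If the Davis complex $\Sigma$ of a Coxeter group $W$ has a core, then
$\vcd W \le \dim \Sigma \le 2 \vcd_F W - 1$.
\item Let an infinite group $G$ act properly and cocompactly on an
$n$-dimensional CAT(0) cube complex $X$ that has a core. If the links of $X$
have no induced squares, then
$\vcd G \le n < \vcd_F G + \log_2 \log_2 (2n) + 5$. If instead the action is
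virtually special and $X$ has local rank $\nu$, then
$\vcd G \le n < \vcd_F G + 4 \nu \log_2 (2n)$.
\item Every Coxeter group $W$ with $m$ Coxeter generators satisfies
$\vcd W \le (\vcd_F W + 1)^2 \ln (m+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The link of a vertex in a core of $\Sigma$ is a core of $L$, by
Lemma~\ref{lem:cores}. Now apply Corollaries~\ref{cor:simplicial}
and~\ref{cor:leray}.

(2) By Theorem~\ref{thm:agol}, in both cases there is a torsion-free subgroup
$\Gamma$ of finite index to which Lemma~\ref{lem:sparse} applies. Clearly
$\cd \Gamma \le n$. Put $r = \cd_F \Gamma$. The links of $X$ are flag and some
link has a core, so $\nu \ge 1$. Both inequalities are therefore trivial if
$r = n$, and we assume $r < n$.

A union of cores is a core, so $X$ has a $\Gamma$-invariant core $Z$. By
Lemma~\ref{lem:sparse} there is a cube $q$ of $Z$, of dimension $j \le r$,
whose link in $Z$ has $v < 4n^2$ vertices. The link $K$ of $q$ in $X$ is a flag
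complex of dimension
\[
d = n - j - 1 \ge n - r - 1\ ,
\]
and it is isomorphic to a full subcomplex of a vertex link. The link of $q$ in
$Z$ is a core of $K$. Lemma~\ref{lem:large}(a) gives
$2^{n-r} \le v^{2\nu} < (2n)^{4\nu}$, which is the second inequality. If there
are no induced squares, then either $d \le 2$, or Lemma~\ref{lem:large}(b)
gives $2^{2^{d-3}} < (2n)^2$. Either way $d < \log_2 \log_2 (2n) + 4$, which
gives the first inequality.

(3) Apply Lemma~\ref{lem:facets} to the nerve, with $k = \F_p$ for each prime
$p$, and use Corollary~\ref{cor:leray}.
\end{proof}

These bounds can be restated at infinity. Let $\partial G$ be the Gromov
boundary of a virtually torsion-free hyperbolic group $G$, or the visual
boundary of the Davis complex when $G$ is a Coxeter group. Its covering
dimension is $\vcd G - 1$ \cite{BeMe91, Be96}, and its cohomological dimension
$\dim_\Q \partial G$ is $\vcd_\Q G - 1$ \cite{Dr06}.

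\begin{cor}
If $W$ is a Coxeter group whose Davis complex has a core, then
\[
\dim \partial W \le 2 \dim_\Q \partial W\ .
\]
In particular, the Markov compacta of \cite{Dr07} with rational dimension one
and covering dimension at least three are not boundaries of such groups.
\end{cor}

\begin{proof}
Subtract $1$ from both ends of part (1), with $F = \Q$.
\end{proof}

\begin{cor}
Let $W$ be a right angled Coxeter group whose Davis complex has dimension $n$
and has a core. If $W$ contains no copy of $\Z^{\nu+1}$, then
\[
\dim \partial W - \dim_\Q \partial W < 4 \nu \log_2(2n)\ .
\]
If $W$ is hyperbolic, the difference is less than $\log_2 \log_2 (2n) + 5$.
Thus along any sequence of such hyperbolic groups with $n \to \infty$, the
ratio $\vcd_\Q W / \vcd W$ tends to $1$.
\end{cor}

\begin{proof}
A full join of $\nu + 1$ zero-spheres in the nerve gives a product of $\nu + 1$
infinite dihedral groups in $W$. So the Davis complex has local rank at most
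$\nu$, and it has no induced squares in its links when $W$ is hyperbolic. Now
use part (2).
\end{proof}

The two statements about Leray numbers hold for all finite simplicial
complexes, and not only for nerves. By Alexander duality they limit how much
the free resolution of a monomial ideal can depend on the characteristic.

\begin{cor}
Let $I$ be a proper non-zero squarefree monomial ideal in $m$ variables, and
let $k$ and $F$ be fields. Write $\pd_k I$ and $\pd_F I$ for its projective
dimensions over these fields. Then
\[
\pd_k I \le (\pd_F I + 1)^2 \ln(m+1)\ .
\]
Moreover, let $d$ be the least degree of a generator. If the graded Betti
number $\beta_{i,i+d}(I)$ is non-zero over $k$ for some $i \ge 1$, then
$i \le 2 \pd_F I - 1$.
\end{cor}

\begin{proof}
Write $I$ as the Alexander dual ideal of a complex $L$. Its projective
dimension over any field is the Leray number of $L$, so the first claim is
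Lemma~\ref{lem:facets}. The largest simplices of $L$ have $m-d$ vertices. By
the dual form of Hochster's formula \cite[Corollary~1.40]{MiSt05}, if
$\beta_{i,i+d}(I) \neq 0$ then some simplex $\sigma$ with $m-d-i$ vertices has
$\rH_{i-1}(\lk(\sigma);k) \ne 0$. This link has dimension at most $i-1$, so the
support of a non-zero $(i-1)$-cycle is a core of it.
Corollary~\ref{cor:simplicial} now gives
$i \le 2\ell_F(\lk(\sigma)) - 1 \le 2 \ell_F(L) - 1$.
\end{proof}

\end{document}
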